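# Normal Forms for Order Preserving Limit Algebras

Claude

*Autonomous unpublished manuscript*

An order preserving limit algebra is the inductive limit of a system
$$A_0\xrightarrow{\ \alpha_0\ }A_1\xrightarrow{\ \alpha_1\ }A_2\xrightarrow{\ \alpha_2\ }\cdots$$
in which each $A_n$ is a finite direct sum of upper triangular matrix algebras $T_k$, and each $\alpha_n$ fills every summand of $A_{n+1}$ with an ordered sum of refinement embeddings. This class was singled out by Donsig and Hopenwasser [DH]. It contains the refinement, standard and alternation algebras, and the triangular algebras attached to ordered Bratteli diagrams [PW].

The main result of [DH], Theorem 29, treats systems with one summand at each stage. Its invariants are supernatural numbers and a sequence of factors, taken up to finite changes. For direct sums, [DH] obtains only an intertwining criterion. The authors point out that they lack a factorization theorem with which to select a canonical representative of an isomorphism class.

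We select one whenever the number of summands is bounded. Our main result, Theorem 16, says:

> *To every order preserving system with boundedly many summands one can assign, by a Borel map, a normal form with the same limit, in such a way that two limits are isomorphic exactly when their normal forms coincide from some stage on.*

Nothing is assumed about the multiplicities or the ideal structure, and the bound on the number of summands cannot be removed. The normal form comes from a Borel selection, not from a closed formula, but Theorem 4 also gives an explicit complete invariant. For one summand this invariant corrects [DH, Theorem 29], whose converse assertion is false as stated.

Throughout, summands have size at least $3$. This excludes only algebras whose C\*-envelope has a representation of dimension $1$ or $2$. The description of order preserving embeddings in [DH] needs the same restriction. Isomorphism means isometric isomorphism; by [DHK], algebraic isomorphism gives the same relation on this class.

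Complete invariants of $K$-theoretic type were given by Donsig [Do] and, for nest algebra systems, by Hopenwasser and Power [HP]. These are countable structures, which must themselves be compared up to isomorphism. The results closest to ours are dynamical. Conjugacy is hyperfinite for Toeplitz subshifts of rank two [GLPS], and more generally for minimal subshifts of finite rank [C]. In the language of algebras, those results concern simple envelopes and embeddings without refinement. Refinement destroys the finiteness of the alphabet, and ideals lead to several independent scales and to orbits that are not recurrent. For the C\*-envelopes themselves, the complexity of isomorphism is known to increase with the rank [El].

Section 2 adapts the elementary morphisms of [ER] and the two-sided defect theorem of [KMP], following the arguments of [BPR, BPRS]. Lemma 8 is related to the finiteness of asymptotic components [EM], and its proof uses Stallings folds [St]. The idea of turning words into matrices in order to apply a chain condition comes from the proof of Ehrenfeucht's conjecture [AL].

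### Summary of Paper

Section 1 translates embeddings into tilings of intervals. Section 2 proves a cancellation law and deduces the explicit classification (Theorem 4 and Corollary 5).

Section 3 attaches to each algebra finitely many distinguished tiled intervals, called leaves. Sections 4 and 5 locate on them sequences of markers which, apart from finitely many terms, do not depend on the presentation.

Section 6 constructs invariants of the leaves. The main one records the polynomial relations among the pieces between markers. Section 7 shows that the invariants determine the algebra up to countably many possibilities, and deduces the normal form theorem.

## 1 Preliminaries

An *embedding* is a unital, injective, $*$-extendible homomorphism between direct sums of $T_k$'s which sends matrix units to sums of matrix units. Summands are indexed by *letters* $1,2,\dots$, and $\nu(v)\ge3$ is the size of the summand $v$. Write $\rho_k(a)=(a_{ij}I_k)$. An embedding is *order preserving* if its component in each summand $w$ of the range has the form
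$$(a_v)\longmapsto\rho_{k_1}(a_{v_1})\oplus\dots\oplus\rho_{k_l}(a_{v_l}).\tag{1}$$

By [DH, Theorem 6], these are the embeddings that preserve the order preserving normalizer. The restriction on sizes matters here: the embedding $T_2\to T_6$ with $e_{12}\mapsto e_{13}+e_{25}+e_{46}$ preserves that normalizer but is not of the form (1).

A *presentation* is a system of order preserving embeddings, and $\alpha_{m,n}\colon A_m\to A_n$ denotes a composition. Two presentations *interleave* if they have subsequences which are the even and odd parts of one presentation. The next lemma is [DH, Theorem 20]; we include a proof to show where the sizes enter.

**Lemma 1.** *Two presentations have isomorphic limits if and only if they interleave.*

*Proof.* One direction is clear. For the other, [DH, Theorem 19] shows that the presentations have subsequences which are the even and odd parts of a system of embeddings. So it suffices to show that $\alpha$ is order preserving whenever $\beta\alpha$ is.

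An embedding has the form $e^v_{ij}\mapsto\sum_s e_{s(i)s(j)}$, where each *strand* $s$ is an increasing map from $\{1,\dots,\nu(v)\}$ to the indices of one summand. Call two strands into the same summand *separated* if one lies wholly before the other. Call them *parallel* if they have the same source and their values alternate. In (1), any two strands are separated or parallel.

Conversely, suppose this condition holds. If $s$ and $u$ are parallel to $t$, then $t(2)$ lies between $s(1)$ and $s(3)$, and also between $u(1)$ and $u(3)$. So $s$ and $u$ are not separated. The strands therefore fall into mutually separated classes of parallel strands, which gives (1).

Finally, the condition passes from $\beta\alpha$ to $\alpha$, as one sees by composing two strands of $\alpha$ with a single strand of $\beta$. ∎

From now on all embeddings are order preserving.

### Tilings

A *tile* is an interval with rational endpoints, labelled by a letter. A *tiling* is a sequence of abutting tiles, and a *copy* of it is an image under an increasing affine map. To (1) we attach the tiling with labels $v_i$ and lengths $k_i\nu(v_i)$.

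In a presentation, a *level $n$ tile* is one labelled by a summand $w$ of $A_n$. For $m\le n$ we subdivide it by a copy of the tiling $\sigma_{m,n}(w)$ attached to $\alpha_{m,n}$. These subdivisions are compatible with one another.

The *mesh* of a tile labelled $v$ is its length divided by $\nu(v)$. A subdivision rule which uses every letter comes from an embedding exactly when the mesh of each small tile is an integer multiple of the mesh of the large tile. The embedding is then unique.

## 2 Elementary Embeddings

A *string* is a finite or infinite sequence of letters with a *joint* between any two neighbours. The joints come from some set with at least two elements. For example, a tiling is determined up to copy by the string of its labels, with the ratios of consecutive lengths as joints. The length $|u|$ of a string counts its letters. Periodicity refers to both letters and joints.

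Let $U$ be a finite family of finite strings. A *parse* of a string divides it at certain joints, called *cuts*, into *pieces*, each identified with a member of $U$. No condition is placed on the joints at the cuts. A *cover* is the restriction to a substring of a parse of some string. It gives each letter a *place*, namely a member of $U$ together with a position in that member.

**Definition.** The family $U$ is *elementary* if no smaller family parses all its members.

**Lemma 2.** *The members of any $U$ can be parsed by a family $W$ in such a way that every member of $W$ is the last piece of a member of $U$. If some right infinite string has two parses by $U$, then we can arrange that $|W|<|U|$.*

*Proof.* We use induction on the number of letters in $U$. If no member is a prefix of another, take $W=U$; right infinite strings then have at most one parse. If two members are equal, discard one of them to obtain $W$.

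Otherwise some member $b$ consists of another member, a joint, and a string $b'$. Replace $b$ by $b'$. Each old parse refines to a new one, from which it is recovered by attaching every piece $b'$ to its predecessor. Thus distinct parses remain distinct. Each new member is the last piece of an old one, so the induction hypothesis finishes the proof. ∎

**Lemma 3.** *Let $U$ be elementary, and let $L$ be the square of the number of places.*

(a) *A finite or one-sided infinite string has at most one parse.*

(b) *Given two covers of a string, delete $L$ letters from each of its finite ends. On what remains, either the covers agree or the string has a period of at most $L$.*

*Proof.* Part (a) follows from Lemma 2 and its mirror image. For finite strings, append infinitely many pieces.

For (b), call the pair of places of a letter its *state*. If a state recurs, the intervening part of the string and of both covers can be repeated indefinitely.

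Suppose first that the covers have a common cut. By (a), they agree between any two common cuts. If more than $L$ letters followed a last common cut, repetition would give a right infinite string with two parses. The same applies on the left, so the first alternative holds.

Suppose now that there is no common cut. After a repetition near each finite end, we may assume that the string is two-sided infinite. A cut $c$ of the second parse falls inside a piece $b$ of the first. Replace the member $b$ by its two parts $b',b''$, obtaining a family $U'$ with $|U|+1$ members. Both parses refine to parses by $U'$ with a cut at $c$, and only the first continues with $b''$.

Lemma 2 gives a family $W$ which parses $U'$ and has $|W|\le|U|$. Since $U$ is elementary, $|W|=|U|$ and $W$ is elementary. By (a), our two parses refine to the same parse by $W$. Looking just before $c$, we see that $b'$ has the same last $W$-piece as another member of $U'$. The members of $U'$ other than $b'$ are the last pieces of the members of $U$. Hence the members of $U$ have distinct last $W$-pieces.

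It follows that each state determines the preceding joint and state. Indeed, one of the parses has no cut at that joint. This parse determines the joint, its own preceding place, and the $W$-piece containing the preceding letter. If the other parse has a cut there, that $W$-piece identifies its preceding member.

A two-sided sequence in a set of size $L$, in which each term determines its predecessor, has a period of at most $L$. ∎

### Divisors

Call an embedding *elementary* if the strings of its tilings form an elementary family. Equivalently, it does not factor through an algebra with fewer summands than its range. To see this, suppose that a smaller family parses the strings. Give each member that is used the least size for which it satisfies the mesh condition. The possible sizes are the multiples of the least one, so the mesh condition holds for the second factor as well.

By Lemma 3(a), elementary embeddings cancel:
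$$\chi\psi=\chi'\psi\ \Longrightarrow\ \chi=\chi'\qquad(\psi\text{ elementary}).\tag{2}$$

Consider a presentation with boundedly many summands. Let $d$ be least such that, for each $m$, some $\alpha_{m,n}$ factors through an algebra with at most $d$ summands. By Lemma 1, $d$ depends only on the limit; we call it the *rank*. Passing to these intermediate algebras and discarding finitely many, we obtain a *reduced* presentation: every stage has $d$ summands and every $\alpha_{m,n}$ is elementary. A presentation interleaving two reduced ones is again reduced.

**Definition.** A *divisor* of a reduced presentation is an embedding $\psi\colon A_0\to B$, where $B$ has $d$ summands, such that $\alpha_{0,n}=\chi\psi$ for some $n$ and $\chi$. Let $\Delta$ be the set of divisors. For $\psi\in\Delta$, put $\Delta/\psi=\{\theta:\theta\psi\in\Delta\}$.

The set $\Delta$ plays the part of a supernatural number.

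**Theorem 4.** *Two reduced presentations, with divisor sets $\Delta$ and $\Delta'$, have isomorphic limits if and only if $\Delta/\psi=\Delta'/\psi'$ for some $\psi\in\Delta$ and $\psi'\in\Delta'$.*

*Proof.* Divisors are elementary. By (2), $\Delta/\psi$ is therefore the divisor set of $B\xrightarrow{\chi}A_n\to A_{n+1}\to\cdots$. If two presentations have the same divisor set, then each composition from the initial algebra in one is a first factor of such a composition in the other. By (2), the successive quotients interleave the presentations.

Conversely, suppose the presentations interleave, and choose a stage $B$ of the interleaving which follows stages of both. The resulting embeddings $\psi,\psi'$ into $B$ are divisors. Both $\Delta/\psi$ and $\Delta'/\psi'$ equal the divisor set of the interleaving from $B$ onward. ∎

When $d=1$, an embedding is a tuple $a=(k_1,\dots,k_l)$; write $\Sigma a$ for its sum. Call $a$ *primitive* if its entries have greatest common divisor $1$. For a presentation starting at $T_N$, let $r$ be the supernatural product of the greatest common divisors of its tuples. Let $\Pi$ be the set of primitive tuples in $\Delta$, and put $\Pi/a=\{b:b\circ a\in\Pi\}$.

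**Corollary 5.** *Two presentations with one summand at each stage have isomorphic limits if and only if there are $a\in\Pi$ and $a'\in\Pi'$ for which both*
$$\Pi/a=\Pi'/a'\qquad\text{and}\qquad N(\Sigma a)\,r=N'(\Sigma a')\,r'.$$

*Proof.* Composition is the Kronecker product of tuples, and it multiplies greatest common divisors. Hence $\Delta=\{ka:a\in\Pi,\ k\mid r\}$, so $\Delta$ amounts to the triple $(N,r,\Pi)$. Division by $ka$ gives the triple $(Nk\Sigma a,\ r/k,\ \Pi/a)$.

Necessity now follows from Theorem 4. For sufficiency, choose $k,k'$ so that $Nk\Sigma a=N'k'\Sigma a'$ is the least common multiple of $N\Sigma a$ and $N'\Sigma a'$. ∎

*Example.* For $\epsilon\in\{0,1\}^{\mathbb N}$, let $\mathcal A(N,\epsilon)$ be the limit of the algebras $T_{4^nN}$, where $\alpha_n$ is $\rho_1\oplus\rho_3$ if $\epsilon_n=0$ and $\rho_3\oplus\rho_1$ if $\epsilon_n=1$. A first factor of a tuple is proportional to an initial segment whose length divides that of the tuple. So $\Pi$ consists of the tuples $\alpha_{0,n}$, and $r=1$. Corollary 5 gives two conclusions.

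First, $\mathcal A(4,\epsilon)\cong\mathcal A(4,\epsilon')$ exactly when $\epsilon_n=\epsilon'_n$ for all large $n$. This relation on binary sequences is denoted $E_0$.

Second, $\mathcal A(4,\epsilon)\not\cong\mathcal A(8,\epsilon)$, since $4\cdot4^i\ne8\cdot4^j$. Yet these two algebras have the same tuples and the same envelope, of type $2^\infty$. They therefore share all the invariants listed for [DH, Theorem 29].

## 3 Components and Leaves

Fix a reduced presentation of rank $d$. We call level $0$ the *ground*. To *raise the ground* is to discard finitely many initial stages.

We shall attach objects to the presentation, each defined up to a stated equivalence. Call such an object *stable* if its class is unchanged by passing to a subsequence with the same ground and, once the ground is high enough, by raising it further. By Lemma 1, stable objects are isomorphism invariants: compare each presentation with a high level of the interleaving.

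### Components

Any $j$ of the tilings $\sigma_{n,n+1}(w)$ involve at least $j$ labels, since otherwise we could replace them by fewer single tiles. By Hall's theorem we may number the summands so that $w$ always occurs in $\sigma_{n,n+1}(w)$.

Write $v\preceq w$ if, for every $m$, the label $v$ occurs in $\sigma_{m,n}(w)$ for all large $n$. This is a preorder, and its classes are the *components*. After raising the ground, only labels $v\preceq w$ occur in $\sigma_{m,n}(w)$. A permutation $\pi$ with $\pi(w)\preceq w$ for all $w$ preserves each component. So the components do not depend on the numbering, and they are stable.

A *$C$-tile* is a tile with label in the component $C$. After raising the ground again, each component is of one of two kinds:

- $C$ is *thin*: it is a single letter $w$, which occurs exactly once in each $\sigma_{m,n}(w)$.
- $C$ is *thick*: for each $m$ and $w\in C$, the number of $C$-tiles in $\sigma_{m,n}(w)$ tends to infinity with $n$.

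The *trace* of a tiling on $C$ is the string of labels of its $C$-tiles. The joint between two consecutive $C$-tiles is the tiling from one to the other, both included, taken up to copy. The traces of the $\sigma_{m,n}(w)$, for $w\in C$, are the *level $n$ blocks* over level $m$.

### Leaves

A *leaf* is the union of a nested sequence of tiles, one at each level, each belonging to the subdivision of the next. It is an interval carrying a tiling at every level, and we consider it up to copy. The labels of the nested tiles eventually lie in one component $C$, and we speak of a leaf *of* $C$.

A leaf of $C$ is *initial* if it has a first ground $C$-tile, *final* if it has a last one, and *two-sided* otherwise. An initial leaf $y$ is determined by the labels $y_n$ of its first level $n$ $C$-tiles, and $y_{n+1}$ determines $y_n$. Thus $C$ has at least one and at most $d$ initial leaves. We raise the ground until they have distinct labels $y_0$, and do likewise for final leaves.

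A thin component has just one leaf. A thick component has two-sided leaves, and the traces of all its leaves at a given level have the same finite substrings.

The initial and final leaves are called *distinguished*. An *end* is a direction, left or right, in which a distinguished leaf has infinitely many tiles. It is *periodic* if the ground string is eventually periodic in that direction, and *aperiodic* otherwise. We discuss right ends and initial leaves; every statement has a mirror image for left ends and final leaves.

**Lemma 6.** *Let $C$ be a component.*

(a) *The level $n$ blocks over level $m$ form an elementary family.*

(b) *Consider two consecutive level $n$ $C$-tiles with given labels, with no label above $C$ between them. The joint between the tiles and the joint between their blocks determine each other.*

(c) *Fix $k$. For all large $n$ and all $w\in C$, the first $C$-tile of $\sigma_{k,n}(w)$ has label $y_k$ for some initial leaf $y$.*

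(d) *An end which is eventually periodic at one level is so at every level.*

*Proof.* (a) Suppose a smaller family parses the blocks. Take the tilings represented by its members, one single tile for each label strictly below $C$, and the tilings $\sigma_{m,n}(w)$ for all remaining labels outside $C$. These are fewer than $d$ tilings, and they parse every $\sigma_{m,n}(w)$. This is impossible.

(b) The joint between the blocks determines the relative position of the two level $n$ tiles and the level $m$ tiling between them. That tiling has only one parse, by Lemma 3(a). The converse is clear.

(c) This is König's lemma.

(d) Subdivision preserves eventual periodicity. In the other direction, two distant level $n$ cuts at the same phase of the lower level period are followed by the same string. By Lemma 3(a) they are followed by the same parse. ∎

Call a thick component *periodic* if the ground trace of an initial leaf is periodic, and *aperiodic* otherwise. Every prefix of such a trace recurs infinitely often. By (d), the distinction therefore does not depend on the level.

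## 4 Aperiodic Components

Fix an aperiodic component $C$. Working over a level $m$, call a string *$N$-good* if it has a cover by level $N$ blocks. This condition becomes stronger as $N$ grows. The trace of a leaf of $C$ is $N$-good for all $N$. So is the trace of a final leaf, followed by any joint and the trace of an initial leaf.

**Lemma 7.** *Given $m\le n$, there is an $R$ such that any two covers of an $R$-good string by level $n$ blocks agree except on its first and last $R$ letters.*

*Proof.* Take $L$ from Lemma 3 for these blocks. Some prefix of the trace of an initial leaf has no period of at most $L$. For some $N$ this prefix occurs in every level $N$ block, and hence in every sufficiently long $N$-good string. Now apply Lemma 3(b). ∎

A finite string is *right $N$-special* if it has two different $N$-good extensions by one joint and one letter on the right.

**Lemma 8.** *For each level $m$ there is an integer $g_m\ge1$ with the following property. For every $g>g_m$ there is an $N$ such that no right $N$-special string of length at least $N$ extends, by $g$ letters on the right, to another right $N$-special string. The same holds on the left.*

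*Proof.* Fix $B$, and choose a level $k$ whose blocks are all longer than $B$. Take $R$ from Lemma 7 for $m\le k$. The *colour* of an $R$-good string $u$ with $|u|>2R$ is the level $k$ place of the letter which is followed by exactly $R$ letters. We claim that, for large $N$, the right $N$-special strings of length at least $N$ have at most $d^2$ colours.

Choose $n\ge k$ whose blocks are longer than $R$. Form a directed graph as follows. There is a vertex $o_a$ for each $a\in C$. For each pair $(a,b)$ there is a separate path from $o_a$ to $o_b$, whose edges are the letters of the level $n$ block $b$. Every edge of this path except the first also carries the joint preceding it. Colour each vertex by the level $k$ place of the edge $R+1$ steps back. This is well defined because the blocks are longer than $R$. The number of edges exceeds the number of vertices by $|C|^2-|C|$.

We now fold the graph. Call a vertex *free* if it is, or has been identified with, some $o_a$. Suppose two edges have the same source, the same letter, targets of the same colour, and, unless the source is free, the same joint. Identify these edges and their targets. Repeat until no such pair remains.

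Throughout this process, colours remain well defined, and an edge whose source is not free carries a definite joint. The excess of edges over vertices never increases, and every vertex has an outgoing edge. Call a vertex of the final graph *exceptional* if it is free or has more than one outgoing edge. There are at most $|C|+(|C|^2-|C|)\le d^2$ exceptional vertices.

Let $u$ be right $N$-special with $|u|\ge N$, and cover its two extensions by level $n$ blocks. If $N$ is large, Lemma 7 gives a point of $u$, more than $2R$ letters from its start, where the same block $a$ ends in both covers. From there the covers give two paths starting at $o_a$. Within $u$ these paths read the same letters and joints. They also meet the same colours, namely those of the prefixes of $u$. So they coincide in the folded graph up to the end of $u$. The vertex reached there is exceptional, since the two extensions differ. This proves the claim.

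Suppose now that $u$ extends by $g\le B$ letters to another right $N$-special string. The two letters which define the colours are $g$ apart, so they lie in the same level $k$ block or in adjacent ones. The two colours thus leave at most two possibilities for $g$. Hence at most $2d^4$ values $g\le B$ violate the conclusion for every $N$. Since $B$ is arbitrary, there are only finitely many such values altogether. ∎

Fix an initial leaf $y$ of $C$. For a $C$-tile $c$, at any level and on any leaf, let $a(c)\le\infty$ be the number of letters for which the trace starting at $c$ agrees with the trace of $y$ at that level. Call $c$ *$N$-clear* if no level $N$ tile with label strictly above $C$ contains $c$ or lies to its right. The trace starting at such a tile is $N$-good.

**Lemma 9.** *If the ground is high enough, then for each $n$ there is an $N$ with the following property. Every $N$-clear ground $C$-tile $c$ with $a(c)\ge N$ is the first $C$-tile of a level $n$ tile $c'$ labelled $y_n$. Moreover, the number of ground $C$-tiles in the first $a(c')$ level $n$ $C$-tiles of $y$ lies between $a(c)-N$ and $a(c)$.*

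*Proof.* By the mirror image of Lemma 6(c), for all large $m$ each level $m$ block over level $0$ ends with the last $g_0+1$ letters of the trace of a final leaf. We show that any such $m$ will serve as the ground.

Fix $n\ge m$ and take $R$ from Lemma 7 for $0\le n$. Let $c$ be an $N$-clear level $m$ tile with $a(c)\ge N$, and suppose that it is not the first $C$-tile of its level $n$ tile. Let $t$ be the level $0$ trace, starting with the level $N$ tile containing $c$, and extended to the left by arbitrary level $N$ blocks. The cover of $t$ by level $n$ blocks has no cut just before the block of $c$.

By the choice of $m$, there is a string $t'$, consisting of the trace of a final leaf, a joint, and the trace of $y$, which agrees with $t$ for $g_0+1$ letters before this point and $N$ letters after it. The string $t'$ has a level $n$ cover with a cut at this point. So if $N>R$, Lemma 7 shows that the agreement to the left lasts for exactly $g$ letters, where $g_0<g<R$.

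Let $u$ consist of the $N$ letters after the point. Then $u$ is left $N$-special, since the joint in $t'$ can be varied. Its extension by these $g$ letters is also left $N$-special. For large $N$ this contradicts Lemma 8. Thus $c$ is the first $C$-tile of its level $n$ tile $c'$.

Now work over level $m$. The common string of length $a(c)$ has two covers by level $n$ blocks, one from the given leaf and one from $y$. Both begin with a cut. By Lemmas 7 and 3(a), they consist of the same complete blocks, apart from boundedly many final letters. By Lemma 6(b), the level $n$ joints agree too. This gives the label of $c'$ and the lower bound. The upper bound is clear. ∎

From now on the ground is this high. For level $m$ $C$-tiles $c$ and $e$, say that $c$ *beats* $e$ if $a(c)>a(e)+g_m$.

**Lemma 10.** *For each $n$ there is an $N$ with the following property. Let $c,e$ be $N$-clear ground $C$-tiles, each followed by infinitely many $C$-tiles, and suppose $N\le a(e)<\infty$. Let $c',e'$ be the level $n$ tiles containing them. Then $c$ beats $e$ if and only if $c$ is the first $C$-tile of $c'$ and $c'$ beats $e'$.*

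*Proof.* A finite value of $a$ at such a tile is the length of a right $N$-special prefix of the trace of $y$. By Lemma 8, at either level, a margin of victory exceeds any prescribed bound once $N$ is large. By Lemma 9, the two margins, counted in ground $C$-tiles, differ by a bounded amount. Since the level $n$ blocks have bounded length, victory at either level implies victory at the other. ∎

The same argument shows that, for such tiles, the relation does not depend on the choice of the constants $g_m$.

## 5 Markers

**Definition.** A *marker sequence* at a right end is an infinite sequence $c_1<c_2<\cdots$ of ground tiles for which there is an initial leaf $y$, of some component $C$, with the following property. For each $n$, all but finitely many $c_j$ are the first $C$-tile of a level $n$ tile labelled $y_n$.

We consider marker sequences up to finitely many terms. When the ground is raised, we replace the markers by the tiles containing them.

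**Proposition 11.** *Every aperiodic end carries a stable, nonempty, finite set of marker sequences.*

*Proof.* Let $C$ be maximal among the components which occur infinitely often at the end. This condition does not depend on the level. For each $N$, all distant $C$-tiles are $N$-clear. We construct sequences for every such $C$.

*Case 1: $C$ is thin.* Take all the distant $C$-tiles.

*Case 2: $C$ is aperiodic.* Let $y$ be any initial leaf of $C$. At most one tile has $a(c)=\infty$, since the trace of $y$ is not periodic. Start beyond it, and take as markers the $C$-tiles which beat all earlier ones.

The function $a$ is unbounded, because every letter of $C$ occurs infinitely often at every level. Suppose there were only finitely many markers. Then the running maximum of $a$ would eventually rise in steps of at most $g_0$. Arbitrarily far out it would take two values with difference in $(g_0,2g_0]$, contrary to Lemma 8. So there are infinitely many markers, and by Lemma 9 they form a marker sequence.

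Whether a distant tile is a marker is decided by comparison with distant tiles having large values of $a$. Lemma 10 therefore gives stability.

*Case 3: $C$ is periodic.* Let $\pi^m$ be the two-sided periodic extension of the level $m$ trace of an initial leaf. All blocks over level $m$ are substrings of $\pi^m$. Two substrings of $\pi^m$ which overlap in more than a period combine to a substring.

Say that a final leaf $z$ and an initial leaf $y$ *fit* at level $m$ if their traces, connected by some joint, form $\pi^m$. That joint is then unique. Fitting at one level implies fitting at lower levels. So we may raise the ground until the set of fitting pairs is the same at every level.

Choose $n$ so large that every level $n$ block over the ground is longer than a period. Call the junction between two distant consecutive level $n$ $C$-tiles a *break* if their combined ground trace is not a substring of $\pi^0$. There are infinitely many breaks, since the end is aperiodic. No break lies inside a $C$-tile of higher level. Hence, apart from finitely many, the breaks do not depend on $n$.

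They do not depend on the ground either. Fix $m$ and take $n$ large. By Lemma 6(c), each junction separates a long suffix of the level $m$ trace of a final leaf $z$ from a long prefix of that of an initial leaf $y$. If it is not a break over level $m$, it is not one over the ground. If it is not a break over the ground, then $z$ and $y$ fit at the ground with the joint that occurs there. They therefore fit at level $m$. By Lemma 6(b), they do so with the level $m$ joint that occurs there. So the junction is not a break over level $m$.

For each initial leaf $y$, take the ground $C$-tiles labelled $y_0$ which come first after a break. Retain this sequence if it is infinite. By Lemma 6(c), at least one sequence is retained. Each is a marker sequence, since $y_0$ determines $y$. ∎

## 6 Invariants of Leaves

Two sequences are *tail equivalent* if they become equal after finitely many initial terms are deleted from each.

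### Aperiodic Ends

The tilings between markers may involve any of the components, and they change when the ground is raised. The algebraic relations among them, however, eventually do not change.

Take indeterminates $X_v,Y_v$, for the $d$ letters $v$ and for one further symbol $*$. Let $\mathbb K$ be the field they generate over $\mathbb Q$, and put
$$M_v=\begin{pmatrix}X_v&Y_v\\0&1\end{pmatrix},\qquad D(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix}.$$

Fix a marker sequence from Proposition 11. Let the tiles from $c_i$ up to, but excluding, $c_{i+1}$ have labels $v_1,\dots,v_k$. Let $r_l$ be the ratio of the length of the next tile to that of the $l$-th. Set
$$S_i=M_{v_1}D(r_1)M_{v_2}D(r_2)\cdots M_{v_k}D(r_k).$$
The entries in the first row of $S_i$ are
$$\prod_l r_lX_{v_l}\qquad\text{and}\qquad\sum_l Y_{v_l}\prod_{h<l}r_hX_{v_h}.$$
So $S_i$ determines all the $v_l$ and $r_l$.

List in order the entries of the matrices $M_*S_iM_*^{-1}$ for $i\ge j$. Let $I_j\subseteq\mathbb Q[Z_1,Z_2,\dots]$ be the ideal of polynomial relations satisfied by this list.

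**Lemma 12.** *The sequence $(I_j)$ is stable up to tail equivalence. Given $I_j$, there are only countably many possibilities for the ground string from $c_j$ onward.*

*Proof.* Define $S_i^{(n)}$ in the same way at level $n$, for large $i$. Let $\mathcal R(n,j)\subseteq\mathbb K$ be the $\mathbb Q$-algebra generated by the entries of the matrices $M_*S_i^{(n)}M_*^{-1}$ with $i\ge j$.

Scale $\sigma_{0,n}(w)$ to total length $1$, and let its tiles have labels $v_l$ and lengths $t_l$. Make the substitution
$$M_w\longmapsto\prod_l D(t_l)M_{v_l}D(t_l)^{-1}.$$
For large $i$, all the markers occupy the same position, say the $h$-th, in a level $n$ tile with the same label $y_n$. The substitution therefore sends $S_i^{(n)}$ to $US_iU^{-1}$, where
$$U=\Big(\prod_{l<h}D(t_l)M_{v_l}D(t_l)^{-1}\Big)D(t_h)$$
is formed from $\sigma_{0,n}(y_n)$ and does not depend on $i$.

Substitute also $M_*\mapsto M_*U^{-1}$. This defines an endomorphism of the ring generated by all the $X_v^{\pm1}$ and $Y_v$. For large $j$ it maps the listed generators of $\mathcal R(n,j)$ to those of $\mathcal R(0,j)$. The same construction applies to any two levels.

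The transcendence degree of $\mathcal R(n,j)$ is nonincreasing in $j$; let $\delta_n$ be its eventual value. The surjections just constructed give
$$\delta_0\le\delta_1\le\dots\le2d+2.$$
Raise the ground until this sequence is constant. A surjection between integral $\mathbb Q$-algebras of the same finite transcendence degree is injective. So, for each $n$, the ideals $I_j$ computed at levels $0$ and $n$ agree for all large $j$.

For the second assertion, the fraction field of $\mathbb Q[Z_1,Z_2,\dots]/I_j$ embeds in $\mathbb K$, and so it is finitely generated. It therefore has only countably many embeddings in the countable field $\mathbb K$. The embedding determines every $S_i$ with $i\ge j$. ∎

### Periodic Ends

At a periodic end, number the ground cuts by consecutive integers. Let $N_m$ be the number of ground tiles in a least eventual period of the level $m$ string. Then $N_m$ divides $N_{m+1}$. Let $F_m\subseteq\mathbb Z/N_m\mathbb Z$ be the set of residues of the distant level $m$ cuts, and put $F=\varprojlim F_m$.

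By compactness, for each $m$ and all large $n$,
$$\text{distant level $n$ cuts lie in }F\ (\mathrm{mod}\ N_m),\quad\text{and distant points of }F\ (\mathrm{mod}\ N_m)\text{ are level $m$ cuts.}\tag{3}$$

For a supernatural number $s$, let $\mathbb Z_s=\varprojlim_{k\mid s}\mathbb Z/k\mathbb Z$. Let $\Omega$ be the standard Borel space of pairs $(s,f)$ with $f\in\mathbb Z_s$. For each prime $p$ define
$$J_p(s,f)=\begin{cases}(s/p,\lfloor f/p\rfloor)&\text{if }p\mid s,\\ (s,f)&\text{otherwise.}\end{cases}$$
These maps commute, and $J_p$ is at most $(p+1)$-to-one. Give $\Omega$ the equivalence relation they generate.

For our end, let $s$ be the least common multiple of the numbers $N_m/N_0$. The *phase* of $f\in F$ is $(s,\lfloor f/N_0\rfloor)\in\Omega$, except that we replace the second coordinate by $0$ when it is an integer.

**Lemma 13.** *The set $F$ is finite, and its family of phases is stable.*

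*Proof.* Raise the ground so that each letter $v$ is either *static*, meaning that every $\sigma_{m,n}(v)$ is a single tile, or has $|\sigma_{0,n}(v)|\to\infty$. If all distant ground tiles are static, then $N_m=N_0$ for all $m$, and $F$ is finite.

Otherwise, distant runs of static tiles have fewer than $N_0$ members, at any level. Fix $m$ and take $n$ large. A level $n$ tile which is not static contains more than a level $m$ period, so its label determines its position modulo $N_m$. Thus the image of $F_n$ in $F_m$ has at most $dN_0$ elements, and $|F|\le dN_0$.

Renumbering the cuts adds an integer to $\bar f=\lfloor f/N_0\rfloor$. If $\bar f$ is not an integer, then $\bar f\not\equiv-1\pmod k$ for some $k\mid s$. Hence $(s,\bar f)$ and $(s,\bar f+1)$ are equivalent.

Raising the ground to level $m$ replaces $(s,\bar f)$ by $(s/k,\lfloor\bar f/k\rfloor)$ with $k=N_m/N_0$, up to such a renumbering. This is an equivalent pair. ∎

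### The Group of a Leaf

So far the sizes of the summands have played no part. They are recorded by the group $G(\ell)\subseteq\mathbb Q$ generated by the meshes of all the tiles, at all levels, on a leaf $\ell$. It is the increasing union of the cyclic groups generated by the meshes of the nested tiles which define $\ell$. The group is stable up to multiplication by a positive rational, which corresponds to a change of coordinate on the leaf.

For an aperiodic component $C$ we need more information. Fix an initial leaf $x$, and apply Case 2 of Proposition 11 at its right end, with $y=x$. Let $O_j$ be the set of ground $C$-tiles, on $x$ or on a two-sided leaf of $C$, which beat all the $C$-tiles of $x$ lying strictly between the first one and $c_j$. Thus $O_j$ is defined by an inequality $a(c)>h_j$, where $h_j\to\infty$.

A *$j$-segment* is the ground tiling from one tile of $O_j$ to a later one, both included. Every $j$-segment has copies which are $j$-segments on $x$ and on every two-sided leaf of $C$. For a $j$-segment $u$, put
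$$G(u)=\bigcap\lambda^{-1}G(\ell).$$
The intersection runs over all $j$-segments on two-sided leaves $\ell$ of $C$ which are copies of $u$, and $\lambda$ is the scale factor of the copy.

Let $u_{kl}$ be the segment from the $k$-th to the $l$-th tile of $O_j$ on $x$, and set
$$\Theta_j=\{(k,l,\lambda):k<l,\ \lambda\in\mathbb Q_{>0},\ G(u_{kl})=\lambda G(u_{12})\}.$$

**Lemma 14.** *Let $x$ be an initial leaf and $\ell$ a two-sided leaf of a thick component $C$.*

(a) *Suppose $C$ is periodic, and a ground period multiplies lengths by $q$. Choose coordinates in which the ground tilings of $x$ and $\ell$ coincide far to the right. Then $G(\ell)=\mathbb Z[q,q^{-1}]\,G(x)$.*

(b) *Suppose $C$ is aperiodic. For each $j$, the group $G(\ell)$ is the union of the groups $G(u)$ of the $j$-segments on $\ell$. All the groups $G(u)$, for all $j$, are rational multiples of one another. Their common class is stable, and so is $(\Theta_j)$ up to tail equivalence.*

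*Proof.* (a) The level $n$ tiling of $\ell$ is periodic in both directions. So each of its tiles has copies on $\ell$ scaled by $q^{ei}$ for all $i\in\mathbb Z$, where $e\ge1$ depends on $n$. Since $\mathbb Z[q^e,q^{-e}]=\mathbb Z[q,q^{-1}]$, the group $G(\ell)$ is a module over this ring.

For large $n$, two level $n$ $C$-tiles with the same label, on $x$ or on $\ell$, contain more than a ground period. Their lengths therefore differ by a power of $q$. Every label of $C$ occurs on both leaves, and the formula follows.

(b) If $u$ lies on $\ell$, then $G(u)\subseteq G(\ell)$. Given a level $n$ $C$-tile on $\ell$, choose $u$ extending far beyond it on both sides. By Lemma 7, every copy of $u$ on a leaf of $C$ has a level $n$ tile with the same label in the corresponding position. So the mesh of the tile belongs to $G(u)$. This proves the first assertion.

Each $G(u)$ is nonzero, as it contains the mesh of the first tile of $u$. Given segments $u$ and $u'$, choose $n$ so that every level $n$ $C$-tile contains a segment which is a copy of $u'$. Each copy of $u$ is then accompanied on its leaf by a copy of $u'$, and the ratio of their lengths lies in a fixed finite set. Hence $G(u)$ contains a nonzero multiple of $G(u')$, and conversely. Two such subgroups of $\mathbb Q$ are rational multiples of each other.

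Finally, fix $n$ and let $j$ be large. By Lemma 10, the sets $O_j$ at levels $0$ and $n$ correspond. By Lemma 9, all the tiles of $O_j$ occupy the same position in level $n$ tiles labelled $x_n$. So, by Lemma 3(a), two $j$-segments are copies at the ground exactly when they are copies at level $n$. The groups $G(u)$ are therefore unchanged. ∎

## 7 Classification by Normal Forms

We now assume that the ground is high enough for all the preceding results.

**Proposition 15.** *Suppose two reduced presentations have the same initial algebra, the same ordered components, and the same*

1. *ground tilings and groups for the initial and final leaves of each component;*
2. *supernatural number $s$ and set $F$ at each periodic end;*
3. *threshold $h_j$ and groups $G(u_{kl})$, for one initial leaf of each aperiodic component and for some index $j$ in each presentation.*

*Then they have the same divisor set.*

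*Proof.* Use primes for the second presentation. Fix $m$, and call a finite ground tiling *parsable* if it is parsed by the tilings $\sigma_{0,m}(v)$. We first show that $\sigma'_{0,n}(w)$ is parsable for all $w$ and all large $n$. The proof is by induction up the ordered set of components. Each distinguished leaf now carries both primed and unprimed tilings.

At a periodic end, hypothesis 2 and (3) show that, for large $n$,
$$\text{all distant primed level $n$ cuts are unprimed level $m$ cuts.}\tag{4}$$
This settles the case of a periodic component, since each of its letters occurs arbitrarily far along an initial leaf.

Let $C$ be any other component. Statement (4) also holds at an aperiodic end whose distant labels are all strictly below $C$. Indeed, the distant primed level $n$ tiles are parsable by induction. By Lemma 3(b), the resulting cover eventually agrees with the unprimed level $m$ tiling.

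Thus (4) holds at the left end, if there is one, of every initial leaf $y$ of $C$. Consequently, for all large $k$, the left endpoint of the first primed level $k$ $C$-tile of $y$ is an endpoint of an unprimed level $m$ tile. This is trivially true when $y$ is finite on the left. The mirror statement holds for final leaves. Together these statements settle the case where $C$ is thin.

Let $C$ be aperiodic. Fix $k$ large enough for the last two statements and for the induction hypothesis, and take $n$ much larger. Consider a primed level $n$ tile labelled $w\in C$, lying on an initial leaf. By Lemma 6(c), there is an initial leaf $y$ such that the trace of this tile begins with a long prefix of the trace of $y$, and its first primed level $k$ $C$-tile is a copy of that of $y$. By Lemma 9, its first ground $C$-tile is the first $C$-tile of an unprimed level $m$ tile labelled $y_m$.

The part of $\sigma'_{0,n}(w)$ before that unprimed tile consists of primed level $k$ tiles with labels below $C$, followed by a copy of a part of $y$ between two unprimed level $m$ cuts. So it is parsable. The mirror argument applies on the right. The part in between is tiled by unprimed level $m$ tiles. This completes the induction.

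By symmetry and Lemma 3(a), the two systems of tilings interleave. They therefore have the same leaves. A distinguished leaf is determined by its ground trace, by Lemmas 6(a) and 3(a), so this identification agrees with the one in hypothesis 1. Hypotheses 1 and 3, with Lemma 14, now give $G(\ell)=G'(\ell)$ for every leaf $\ell$.

Hence the mesh of any unprimed level $m$ tile, on any leaf, is a multiple of the mesh of the primed level $n$ tile containing it, once $n$ is large. By König's lemma a single $n$ serves for all such tiles. The subdivision rule from primed level $n$ to unprimed level $m$ then comes from an embedding, so $\alpha_{0,m}\in\Delta'$. By symmetry, $\Delta=\Delta'$. ∎

Presentations are sequences from a countable set, so they form a standard Borel space. A Borel equivalence relation is *hyperfinite* if it is an increasing union of Borel equivalence relations with finite classes. It is *hypersmooth* if it is an increasing union of relations of the form $f(x)=f(y)$, with $f$ Borel. Hypersmoothness is preserved by finite products, countable disjoint unions and Borel pullbacks. We use the following known results.

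- Tail equivalence of sequences in a standard Borel space is hypersmooth [DJK, Theorem 8.1].
- A hypersmooth relation with countable classes is hyperfinite [DJK, Theorem 5.1].
- Borel subrelations and finite index Borel extensions of hyperfinite relations are hyperfinite [JKL, Proposition 1.3].
- Countably many commuting Borel maps, each bounded-to-one, generate a hyperfinite relation [SWY]. This applies to $\Omega$, and to subgroups of $\mathbb Q$ up to rational multiples.

**Theorem 16.** *There is a Borel map which assigns to each order preserving presentation $P$ with boundedly many summands a presentation $\widetilde P$ of the same algebra, with the following properties.*

(a) *Every stage of $\widetilde P$ has $d$ summands, where $d$ is the rank of the limit.*

(b) *The limits of $P$ and $Q$ are isomorphic if and only if $\widetilde P$ and $\widetilde Q$ have the same $n$-th algebra and the same $n$-th embedding for all large $n$.*

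*In particular, isomorphism of these algebras is Borel bireducible with $E_0$.*

*Proof.* Our constructions involve finite strings, finite sets of paths in finitely branching trees, and quantifiers over the integers. Membership in $G(u)$ can also be expressed in these terms: by König's lemma it is a countable family of conditions on the compact sets of nested sequences through a given tile, apart from the countably many sequences defining distinguished leaves. Taking the least admissible option at each choice, we therefore obtain Borel maps throughout. In particular, we may fix $d$ and pass from $P$ to a divisor set.

Let $\mathcal D$ be the space of divisor sets of rank $d$. These are the nonempty directed sets of elementary embeddings from one algebra, between algebras with $d$ summands, which contain all first factors of this kind. Thus $\mathcal D$ is a standard Borel space. We can choose a presentation $P(\Delta)$ for each $\Delta\in\mathcal D$ in a Borel way.

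Let $E$ be the isomorphism relation on $\mathcal D$. It is Borel by Theorem 4. Its classes are countable, since $\psi$ and $\Delta/\psi$ determine $\Delta$.

*Step 1: $E$ is hyperfinite.* Raise the ground of $P(\Delta)$ sufficiently, and make a finite list of the following objects:

- the sequences $(I_j)$ for all the marker sequences at aperiodic ends;
- the phases at all periodic ends;
- the groups of all distinguished leaves;
- the sequence $(\Theta_j)$ and one group $G(u)$, for each initial leaf of each aperiodic component.

Let $E'$ relate two divisor sets when their lists are equivalent term by term. This relation is hypersmooth.

The classes of $E'$ are countable. Indeed, fix a class. By Lemma 12 there are only countably many possibilities for the ground string at each aperiodic end. There are only countably many eventually periodic strings in any case. So there are countably many possibilities for the ground tilings of the distinguished leaves. The same is true of their groups, and of $s$ and $F$ at each periodic end.

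For each aperiodic component, some $\Theta_j$ lies in a fixed countable set. Together with $G(u_{12})$, which also lies in a fixed countable set, it determines all the groups $G(u_{kl})$. The thresholds, the components, and the embedding $\psi$ into the chosen ground are finite data. By Proposition 15, all these choices determine $\Delta/\psi$, and hence $\Delta$.

Thus $E'$ is hyperfinite, and so is $E\cap E'$. By stability, the lists of $E$-equivalent divisor sets are equivalent after a permutation. Hence $E\cap E'$ has finite index in $E$, and $E$ is hyperfinite.

*Step 2: the normal form.* Write $E$ as an increasing union of finite Borel equivalence relations $E^{(j)}$, with $E^{(0)}$ equality. Fix a Borel linear order on $\mathcal D$, and let $r_j(\Delta)$ be the least element of the $E^{(j)}$-class of $\Delta$. Then $r_j(\Delta)$ determines $r_{j+1}(\Delta)$.

Using the least pair of divisors provided by Theorem 4, identify the limits of $P(r_j(\Delta))$ and $P(r_{j+1}(\Delta))$. By composition, this identifies the limits of $P(\Delta)$ and $P(r_j(\Delta))$. Under these identifications, each stage of one presentation lies in a stage of the other by an order preserving embedding.

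For $r$ in the range of $r_j$, define a stage $B_j(r)$ of $P(r)$ recursively. It is the first stage which contains, by order preserving embeddings,

- the $j$-th stage of $P(\Delta)$, and
- the algebra $B_{j-1}(r_{j-1}(\Delta))$, if $j>0$,

for each of the finitely many $\Delta$ with $r_j(\Delta)=r$.

For each $\Delta$, the algebras $B_j(r_j(\Delta))$ form a presentation of the limit of $P(\Delta)$, with $d$ summands at each stage. We take this as the normal form. Its $j$-th algebra and $j$-th embedding depend only on $j$ and $r_j(\Delta)$. If the limits of $\Delta$ and $\Delta'$ are isomorphic, then $r_j(\Delta)=r_j(\Delta')$ for all large $j$, so the normal forms eventually coincide. The converse is immediate.

Eventual equality of sequences from a countable set is Borel reducible to $E_0$. The Example in Section 2 gives the reverse reduction. ∎

*Remark.* Theorem 16 fails without a bound on the number of summands, even for simple envelopes and with every $k_i$ in (1) equal to $1$. In that case the embeddings in an interleaving also have every $k_i=1$, so Lemma 1 identifies isomorphism with equivalence of ordered Bratteli diagrams. For properly ordered simple diagrams, this is conjugacy of pointed Cantor minimal systems [HPS]. Kaya [Ka] proved that this relation is Borel bireducible with equality of countable sets of reals, which is not Borel reducible to $E_0$.
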